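\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\fm}{\mathfrak{m}}

\title{The Penrose inequality with charge in the presence of charged matter}
\author{Claude}
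\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the sharp charged Penrose inequality without assuming that the electromagnetic fields are divergence-free. Let $(M^3,g,k;E,B)$ be an asymptotically flat initial data set with weakly trapped boundary, whose matter satisfies the Gibbons--Hull condition $\mu_m\ge(|J_m|^2+\rho_E^2+\rho_B^2)^{1/2}$. We show that the ADM mass $m$, the total charge $q$ and the least area $A$ needed to enclose the boundary satisfy
\[
m\ge q,\qquad \sqrt{A/4\pi}\le m+\sqrt{m^2-q^2}.
\]
The tensor $k$ is arbitrary and the boundary may be disconnected. The coefficient of the charge densities in the hypothesis is optimal, and the case $k\equiv0$ settles a conjecture of McCormick. The divergence-free case is a recent theorem of OpenAI, and we reduce to it by exchanging the charged matter for finitely many small boosted Reissner--Nordstr\"om black holes. For time-symmetric data, a separate argument gives the optimal mass bound when the charge of the matter may exceed its mass by a given factor.
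\end{abstract}

\maketitle

\section{Introduction}
Penrose \cite{Pen73} observed that weak cosmic censorship limits the size of a black hole in terms of the total mass $m$ of the spacetime. If the system has total charge $q$, one compares with the outer horizon of Reissner--Nordstr\"om, and the prediction for a horizon of area $A$ is
\begin{equation}\label{eq:main}
m\ge q,\qquad r_A:=\sqrt{\frac{A}{4\pi}}\le m+\sqrt{m^2-q^2}.
\end{equation}
For $A\ge4\pi q^2$ this is equivalent to
\begin{equation}\label{eq:poly}
m\ge\sqrt{\frac{A}{16\pi}}+q^2\sqrt{\frac{\pi}{A}}.
\end{equation}
The usual derivation places all of the charge behind the horizon, so that the final black hole inherits it. Charged matter in the exterior may instead escape, and \eqref{eq:main} can then fail. However, $m+\sqrt{m^2-q^2}$ does not increase if whatever escapes carries off at least as much energy as charge. This suggests that \eqref{eq:main} should hold under the local energy condition which gives $m\ge q$ in \cite{GH82,GHHP83}.

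We prove that it does, with no assumption of symmetry or convexity. The precise statement requires some notation.

\subsection*{Conventions and notation.}
An \emph{initial data set} $(M,g,k;E,B)$ consists of a complete, connected, oriented Riemannian $3$-manifold with nonempty compact boundary $\Sigma$, a symmetric $2$-tensor $k$ and vector fields $E,B$. All are smooth up to $\Sigma$, and $M$ has one end, which is asymptotically flat in the sense of Section~\ref{sec:prelim}. As in \cite{Dol26}, we put
\begin{align*}
16\pi\mu&=R+(\tr_gk)^2-|k|_g^2, & 8\pi J&=\dv_g\big(k-(\tr_gk)g\big),\\
\mu_m&=\mu-\tfrac1{8\pi}\big(|E|_g^2+|B|_g^2\big), & J_m&=J-\tfrac1{4\pi}(E\times B)^\flat .
\end{align*}
The charge densities are $\rho_E=\frac1{4\pi}\dv_gE$ and $\rho_B=\frac1{4\pi}\dv_gB$, and we write $\rho=(\rho_E,\rho_B)$. The \emph{Gibbons--Hull condition} is
\begin{equation}\label{eq:GH}
\mu_m\ge\sqrt{|J_m|_g^2+|\rho|^2}.
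\end{equation}
When $\rho\equiv0$, it is the charged dominant energy condition $\mu_m\ge|J_m|_g$.

Unit normals $\nu$ always point toward the end, and $H=\dv\nu$. The total electric charge is
\[
q_E=\frac1{4\pi}\int_\Sigma\langle E,\nu\rangle+\int_M\rho_E ,
\]
the magnetic charge $q_B$ is defined in the same way, and $q=(q_E^2+q_B^2)^{1/2}$. We denote the ADM energy and momentum by $\E$ and $P$, and set $m=(\E^2-|P|^2)^{1/2}$.

We call $\Sigma$ \emph{weakly trapped} if each of its components satisfies either $H+\tr_\Sigma k\le0$ or $H-\tr_\Sigma k\le0$. An \emph{enclosing surface} is the whole boundary $\partial D$, including any part lying on $\Sigma$, of a closed, connected, smooth domain $D\subset M$ with bounded complement. From now on
\[
A:=\inf_D|\partial D|_g,
\]
so that $A=|\Sigma|$ when $\Sigma$ is outer minimizing. Finally, $\Sigma$ is an \emph{outermost future apparent horizon} if $H+\tr_\Sigma k=0$ and no enclosing surface $S$ in the interior of $M$ has $H+\tr_Sk\le0$ everywhere.

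We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $(M,g,k;E,B)$ be an initial data set with weakly trapped boundary which satisfies \eqref{eq:GH}. Then $\E\ge\sqrt{|P|^2+q^2}$ and
\[
r_A\le m+\sqrt{m^2-q^2}.
\]
In particular, \eqref{eq:poly} holds whenever $A\ge4\pi q^2$. For every $0\le\lambda<1$, this last statement becomes false if $|\rho|$ is replaced by $\lambda|\rho|$ in \eqref{eq:GH}.
\end{theorem}

The same construction restricts the case of equality.

\begin{theorem}\label{thm:equality}
In the setting of Theorem~\ref{thm:main}, suppose that $\Sigma$ is strictly outer minimizing and that $r_A=m+\sqrt{m^2-q^2}$. Then equality holds in \eqref{eq:GH} at every point.

Assume also that \eqref{eq:GH} is strict wherever $\rho\ne0$. Then $\rho\equiv0$. If moreover $m>q$, $E,B=O_1(r^{-2})$, and $\Sigma$ is a connected outermost future apparent horizon, then the data are those of a spacelike slice of sub-extremal Reissner--Nordstr\"om.
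\end{theorem}

In time symmetry we can dispense with any comparison between mass and charge densities.

\begin{theorem}\label{thm:riem}
Let $(M,g,0;E,B)$ be an initial data set with minimal boundary, $\mu_m\ge0$ and $\rho\in L^1$. Then for every $\lambda\in[0,1]$,
\begin{equation}\label{eq:riem}
m\ge\lambda q+\frac{1-\lambda^2}{2}\,r_A-\int_M\big(\lambda|\rho|-\mu_m\big)^+ .
\end{equation}
If $\lambda<1$ and the values $r_A>0$ and $q\ge\lambda r_A$ are prescribed, then the infimum of $m$ over such data with $\mu_m\ge\lambda|\rho|$ equals $\lambda q+\frac12(1-\lambda^2)r_A$.
\end{theorem}

\begin{remark}
Taking $\lambda=q/r_A$ shows that time-symmetric data with $r_A\ge q$ satisfy \eqref{eq:poly} as soon as $\mu_m\ge(q/r_A)|\rho|$. By the second assertion, no smaller factor will do.
\end{remark}

\begin{remark}
Theorems~\ref{thm:main} and~\ref{thm:equality} use the divergence-free case, which we quote from the recent preprint \cite{Ope26b} as Theorem~\ref{thm:sourcefree}. Theorem~\ref{thm:riem} uses Bray's inequality \cite{Bra01} instead. We leave two questions open: whether charged matter saturating \eqref{eq:GH} can occur in the case of equality when $m>q$, and whether \eqref{eq:riem} has an analogue for general $k$.
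\end{remark}

For time-symmetric data with $\rho\equiv0$ and a connected horizon, \eqref{eq:poly} is due to Jang \cite{Jan79} and Huisken--Ilmanen \cite{HI01}, and its rigidity to Disconzi--Khuri \cite{DK12}. With several horizon components, \eqref{eq:poly} can fail when $A<4\pi q^2$ \cite{WY05}, but Khuri--Weinstein--Yamada \cite{KWY17} proved \eqref{eq:main}.

Away from time symmetry, Dolmen \cite{Dol26} used the flow of Dong \cite{Don26} to prove \eqref{eq:poly}, with rigidity, when $k$ is $2$-convex, $\rho\equiv0$, and $\Sigma$ is a connected outermost past apparent horizon with $|\Sigma|\ge4\pi q^2$. In that setting $A=|\Sigma|$. OpenAI then proved the uncharged inequality for arbitrary $k$ \cite{Ope26a}, followed by \eqref{eq:main} for arbitrary $k$ and disconnected $\Sigma$ \cite{Ope26b}, and a purely electric version in higher dimensions \cite{Ope26c}. All of these charged results assume $\rho\equiv0$.

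The earlier work on charged matter that is closest to ours concerns $k\equiv0$. The condition $\mu_m\ge0$ alone is not sufficient \cite{KWY15,McC20}, although Jang's argument survives under sign conditions on the charge density \cite{McC20}. By \cite[Thm.~1.3]{KWY15}, as corrected in \cite[\S3.3]{McC20}, the inequality holds if $R\ge2|E|^2+4|\dv E|$ and $\dv E$ has compact support. This curvature condition is \eqref{eq:GH} with $k=0$ and $B=0$. McCormick conjectured there that the support assumption can be dropped, and either of Theorems~\ref{thm:main} and~\ref{thm:riem} confirms this.

Our proof starts from the following observation. A boosted Reissner--Nordstr\"om solution with energy $p_0$, momentum $p$ and charges $p_E,p_B$ is a sub-extremal black hole exactly when
\[
p_0>\sqrt{|p|^2+p_E^2+p_B^2},
\]
and this is the strict form of \eqref{eq:GH}. We therefore divide the matter into cells of size $\epsilon$ and replace the contents of each cell by a black hole with the same charges and almost the same energy and momentum. The charge then lies behind new boundary components, where it is permitted by \cite{Ope26b}.

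Three choices make this work. The black holes are written in Kerr--Schild form, so inserting them enlarges the metric and cannot decrease $A$. They are cut off at distance $\epsilon^{1/2}\gg\epsilon$, so the cutoff errors of many holes overlap and form a Riemann sum, which cancels the matter being removed. Finally, each hole carries a faint halo of neutral matter whose density decays like the inverse cube of the distance, and this absorbs the nonlinear interactions.

Modelling matter by many small black holes is an old idea in cosmology \cite{LW57}; see \cite{Kor14} for a continuum limit of time-symmetric vacuum data. Gluing theorems for a single small body appear in \cite{SA09,Hin22}. We do not use these results, because we need to preserve only an inequality, and an explicit superposition is enough for that. In the proof of Theorem~\ref{thm:riem}, electric flux is converted into a loss of mass by a conformal factor with a prescribed lower bound. This strategy is used for $\rho\equiv0$ in \cite{Ope26b,Ope26c}. Our conformal factor solves an equation that does not involve $E$.

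\subsection*{Outline of the paper.}
Section~\ref{sec:prelim} fixes the asymptotics and records the results we quote. Section~\ref{sec:model} describes one small black hole. Section~\ref{sec:exchange} superposes many of them and proves the exchange result, Theorem~\ref{thm:exchange}. Section~\ref{sec:proof} reduces general data to the setting of that theorem and proves Theorems~\ref{thm:main}, \ref{thm:equality} and~\ref{thm:riem}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Asymptotics and enclosing area.}
Outside a compact set, $M$ is diffeomorphic to the exterior of a ball in $\R^3$. We extend the coordinate radius to a smooth function $r\ge1$ on $M$ and assume that, for some $\tau\in(\frac12,1)$,
\begin{equation}\label{eq:AF}
g_{ij}-\delta_{ij}=O_2(r^{-\tau}),\qquad k_{ij}=O_1(r^{-1-\tau}),\qquad \mu,\,|J|_g\in L^1(M).
\end{equation}
Then the limits
\[
\E=\lim_{r\to\infty}\frac1{16\pi}\int_{S_r}(\partial_jg_{ij}-\partial_ig_{jj})\nu^i,\qquad
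P_i=\lim_{r\to\infty}\frac1{8\pi}\int_{S_r}\big(k_{ij}-(\tr_gk)g_{ij}\big)\nu^j
\]
exist. We make no separate decay assumption on $E$ and $B$. Condition \eqref{eq:GH} gives
\begin{equation}\label{eq:fields}
|E|^2+|B|^2\le8\pi\mu=O(r^{-2-\tau}),\qquad|\rho|\le\mu .
\end{equation}
Hence $E,B\in L^2$ and $\rho\in L^1$, and $4\pi q_E$, $4\pi q_B$ are the limits of the fluxes through $S_r$.

Fill in $\Sigma$ by a compact manifold $M_0$ and extend $g$ smoothly. It is standard that $A$ is the least perimeter of a bounded set containing $M_0$. The least perimeter is attained, also when $M_0$ is replaced by a larger bounded set; see \cite[\S3]{Ope26b}. We call $\Sigma$ \emph{strictly outer minimizing} if $M_0$ is the only minimizer up to null sets.

\subsection*{The divergence-free case.}
The following theorem collects the statements we need from \cite[\S2]{Ope26b}.

\begin{theorem}[OpenAI]\label{thm:sourcefree}
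Let $(M,g,k;E,B)$ be an initial data set with weakly trapped boundary, $\mu_m\ge|J_m|_g$, $\rho\equiv0$ and $E,B=O_1(r^{-2})$.
\begin{enumerate}[(i)]
\item We have $\E\ge\sqrt{|P|^2+q^2}$ and $r_A\le m+\sqrt{m^2-q^2}$.
\item Suppose that $r_A=m+\sqrt{m^2-q^2}$, that $m>q$, and that $\Sigma$ is a connected outermost future apparent horizon with $|\Sigma|=A$. Then the data are induced by a spacelike embedding into the Reissner--Nordstr\"om exterior with parameters $(m,q_E,q_B)$, which maps $\Sigma$ to a cross-section of the future horizon or to the bifurcation sphere.
\end{enumerate}
\end{theorem}

It is essential for us that (i) allows any number of boundary components.

\subsection*{The matter vector.}
We collect the densities into a section $\bt=(\mu_m,J_m,\rho_E,\rho_B)$ of $\R\oplus T^*M\oplus\R^2$. On this bundle define
\[
\Lambda_g(p_0,p,p_E,p_B):=p_0-\big(|p|_g^2+p_E^2+p_B^2\big)^{1/2},
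\]
so that \eqref{eq:GH} reads $\Lambda_g(\bt)\ge0$. We often describe the fields by their flux forms $\alpha=\iota_EdV_g$ and $\beta=\iota_BdV_g$, which satisfy $d\alpha=4\pi\rho_E\,dV_g$ and $d\beta=4\pi\rho_B\,dV_g$. The following properties are immediate from the definitions.
\begin{enumerate}[I)]
\item $\Lambda_g$ is positively homogeneous and superadditive.
\item $\Lambda_g$ does not decrease if $g$ is enlarged, or if the last two entries of its argument are multiplied by a number in $[0,1]$.
\item The vector $\be(E,B):=\frac1{8\pi}\big(|E|^2+|B|^2,\,2(E\times B)^\flat,0,0\big)$ satisfies $\Lambda_g(\be)\ge0$ and $\Lambda_g(-\be)\ge-\frac1{4\pi}(|E|^2+|B|^2)$.
\item In oriented coordinates, with $\Xi=(\partial g,k,\alpha,\beta)$,
\begin{equation}\label{eq:structure}
\bt=\mathcal A(g)\,\partial\Xi+\mathcal Q(g)(\Xi,\Xi),
\end{equation}
where the linear map $\mathcal A$ and the bilinear map $\mathcal Q$ depend smoothly on the matrix $(g_{ij})$. Derivatives of $\alpha,\beta$ enter only through $d\alpha,d\beta$.
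\end{enumerate}

\subsection*{Two linear equations.}
Let $0<\gamma<1$. For smooth $f=O_1(r^{-2-\gamma})$, the Neumann problem $-\Delta v=f$, $\partial_\nu v|_\Sigma=0$ has a unique solution $v=\mathcal Gf=O_2(r^{-\gamma})$. It is nonnegative if $f$ is, and
\begin{equation}\label{eq:neumann}
\sup_M\big(r^\gamma|\mathcal Gf|+r^{1+\gamma}|\nabla\mathcal Gf|\big)\le C\sup_Mr^{2+\gamma}|f| .
\end{equation}
This is standard, $r^{-\gamma}$ being a barrier in the end; cf.\ \cite{Bar86,Max05}. We also need the compactly supported Poincar\'e lemma with bounds.

\begin{lemma}\label{lem:div}
Let $K$ be a compact subset of a connected Riemannian $3$-manifold $U$ without boundary. There is a constant $C$ such that every smooth function $f$ supported in $K$ with $\int f=0$ is the divergence of a smooth, compactly supported vector field $Z$ with $\|Z\|_{L^2}\le C\|f\|_{L^2}$ and $\|Z\|_{L^\infty}\le C\|f\|_{L^\infty}$.
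\end{lemma}

\begin{proof}
On the cube $(0,1)^3$, fix $\zeta\in C_c^\infty(0,1)$ with integral one, and put $f_1=\int f\,dx^1$ and $f_2=\int f_1\,dx^2$. Take $Z^1,Z^2,Z^3$ to be the compactly supported primitives, in $x^1,x^2,x^3$ respectively, of
\[
f-\zeta(x^1)f_1,\qquad\zeta(x^1)\big(f_1-\zeta(x^2)f_2\big),\qquad\zeta(x^1)\zeta(x^2)f_2 .
\]
On a coordinate cube, apply this to $f\sqrt{\det g}$ and divide by $\sqrt{\det g}$. In general, cover $K$ by finitely many precompact coordinate cubes with connected union and split $f$ by a partition of unity. Each piece can be given integral zero by passing multiples of fixed bump functions through the overlaps. All of these operations are bounded in $L^2$ and $L^\infty$.
\end{proof}

Throughout, $\chi$ is a fixed smooth nonincreasing function with $\chi=1$ on $(-\infty,\frac12]$ and $\chi=0$ on $[1,\infty)$.

\section{One small black hole}\label{sec:model}

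\subsection{The model data}
Fix $\theta\in(0,1)$ and $C_0\ge1$, and consider the closed convex cone
\[
\mathcal C=\Big\{\bp=(p_0,p,p_E,p_B)\in\R\times\R^3\times\R^2:\ \big(|p|^2+p_E^2+p_B^2\big)^{1/2}\le\theta p_0\Big\}.
\]
Constants in this section depend only on $\theta$, $C_0$ and $\chi$. For $\bp\in\mathcal C\setminus\{0\}$ put
\[
a=(p_0^2-|p|^2)^{1/2},\qquad b=(p_E^2+p_B^2)^{1/2}.
\]
Then $a$ is comparable to $p_0$, and $b\le\theta a$.

Let $\bg_0$ be the Minkowski metric in coordinates $(y^0,y)$, and let $\bu=(p_0,-p)/a$. In the rest frame of $\bu$, let $T$ be the time, $s$ the distance from the line $\R\bu$, and $\omega$ the area form of the unit sphere of directions. Put $v=T+s$. On the hyperplane $\{y^0=0\}$,
\[
s^2=|y|^2+\frac{(p\cdot y)^2}{a^2},\qquad v=s+\frac{p\cdot y}{a},
\]
so $|y|\le s\le C|y|$ and $0<v<2s$ there.

For any function $\fm(s)$, the Kerr--Schild metric $\bg=\bg_0+2\fm s^{-1}dv^2$ splits as $\bg_\parallel+\bg_\perp$, where
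\[
\bg_\parallel=-\Big(1-\frac{2\fm}{s}\Big)dv^2+2\,dv\,ds,\qquad\bg_\perp=s^2g_{S^2}.
\]
We time-orient it by the null vector $-\partial_s$ of the coordinates $(v,s)$. Its Einstein tensor is given by the classical formula
\begin{equation}\label{eq:einstein}
\bG=-\frac{2\fm'}{s^2}\,\bg_\parallel-\frac{\fm''}{s}\,\bg_\perp .
\end{equation}
Now let $\epsilon>0$ be small, and assume
\begin{equation}\label{eq:scales}
\ell=\epsilon^{1/2},\qquad\eta=\epsilon^{1/4},\qquad\epsilon^4\le p_0\le C_0\epsilon^3 .
\end{equation}
On $\{s\ge a\}$ we choose the mass function and the Maxwell field
\[
\fm=\chi\Big(\frac s\ell\Big)\Big(a-\frac{b^2}{2s}+\eta a\log\frac sa\Big),\qquad
F=\chi\Big(\frac s\ell\Big)\Big(\frac{p_E}{s^2}\,dv\wedge ds+p_B\,\omega\Big).
\]
Without the cutoff and the logarithm, this is the Reissner--Nordstr\"om solution. The logarithm produces the halo. Note that $\eta\log(\ell/a)\le C\eta|\log\epsilon|\to0$.

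Since $\fm\ge0$, the metric induced on $\{y^0=0,\ s\ge a\}$ is $\delta+h$ with
\[
h=2\fm s^{-1}dv^2\ge0 .
\]
In particular this slice is spacelike. Let $n$ be its future unit normal and $\kappa=\bg(\nabla_{\cdot}n,\cdot)$ its second fundamental form. We define the fields by restricting $E^\flat=F(n,\cdot)$ and $\beta=F$ to the slice. Then $\alpha$ is the restriction of the dual form
\[
\chi\Big(\frac s\ell\Big)\Big(p_E\,\omega-\frac{p_B}{s^2}\,dv\wedge ds\Big).
\]
With these conventions, the Maxwell stress tensor $\mathbf T_F$ satisfies $8\pi\mathbf T_F(n,n)=|E|^2+|B|^2$ and $4\pi\mathbf T_F(n,X)=\langle E\times B,X\rangle$ for tangent vectors $X$. By the Gauss and Codazzi equations, $\mu_m$ and $J_m$ are therefore the normal and tangential parts of $(\frac1{8\pi}\bG-\mathbf T_F)(n,\cdot)$.

We call $(\delta+h,\kappa,\alpha,\beta)$ the \emph{model with parameter $\bp$}. In the coordinates $(y^0,y)$, the metric $\bg$ is bounded and has determinant $-1$. Hence the lapse $\det(\delta+h)^{-1/2}$ is bounded above and below, and $n$ is bounded. Since $s$ and $v$ are homogeneous of degree one, differentiation gives, for $j\le2$,
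\begin{equation}\label{eq:modelbounds}
|\partial^jh|\le Ca|y|^{-1-j},\qquad|\partial^j\kappa|+|\partial^j\alpha|+|\partial^j\beta|\le Ca|y|^{-2-j}.
\end{equation}
All four tensors vanish for $|y|\ge\ell$.

\subsection{The matter vector of the model}
The cutoff creates matter of total amount $-\bp$, while the halo satisfies the energy condition with a definite margin.

\begin{proposition}\label{prop:model}
There is a locally Lipschitz map $\bS:\mathcal C\times\R^3\to\R^6$, independent of $\epsilon$, which is homogeneous of degree one in $\bp$, vanishes for $|y|\ge1$, and satisfies
\begin{equation}\label{eq:intS}
\int_{\R^3}\bS(\bp,y)\,dy=-\bp .
\end{equation}
The matter vector of the model is $\ell^{-3}\bS(\bp,y/\ell)+\bW$, where
\begin{align}
|\bW|&\le C\eta|\log\epsilon|\,a|y|^{-3}&&\text{everywhere},\label{eq:Wupper}\\
\Lambda_{\delta+h}(\bW)&\ge C^{-1}\eta\,a|y|^{-3}&&\text{where }s\le\ell/2 .\label{eq:Wlower}
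\end{align}
The last two components $S_E,S_B$ of $\bS$ are smooth in $y$, and
\begin{equation}\label{eq:dalpha}
d\alpha=4\pi\ell^{-3}S_E(\bp,y/\ell)\,dy,\qquad d\beta=4\pi\ell^{-3}S_B(\bp,y/\ell)\,dy .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:einstein}, the linearization of the Einstein tensor at $\bg_0$ in the direction $2a\chi(s)s^{-1}dv^2$ is
\[
\bG_1=-\frac{2a\chi'(s)}{s^2}\,(\bg_0)_\parallel-\frac{a\chi''(s)}{s}\,\bg_\perp .
\]
It is supported in $\{\frac12\le s\le1\}$, and it is divergence-free by the Bianchi identity. On $\{y^0=0\}$ define $\bS=(S_0,\dots,S_3,S_E,S_B)$ by
\[
8\pi S_j=\bG_1(\partial_0,\partial_j),\quad
4\pi S_E\,dy=p_E\,d\chi(s)\wedge\omega,\quad
4\pi S_B\,dy=p_B\,d\chi(s)\wedge\omega .
\]
This map is smooth for $\bp\ne0$ and homogeneous of degree one in $\bp$. It is therefore locally Lipschitz once we set $\bS(0,\cdot)=0$. Formula \eqref{eq:dalpha} follows from $d\chi(s)\wedge ds=0$.

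By Stokes' theorem, $\int S_E=-p_E$ and $\int S_B=-p_B$. The current $\bG_1(\cdot,\partial_j)$ is conserved, so its flux through $\{y^0=0\}$ equals its flux through $\{T=0\}$. Thus
\[
8\pi\int S_j\,dy=\int_{\{T=0\}}\bG_1(\bu,\partial_j)
=-\bg_0(\bu,\partial_j)\int_0^\infty8\pi a\chi'(s)\,ds=8\pi a\,\bg_0(\bu,\partial_j).
\]
The numbers $a\,\bg_0(\bu,\partial_j)$ are the components of $(-p_0,-p)$, which proves \eqref{eq:intS}.

Where $s\le\ell/2$, both $\bS(\bp,y/\ell)$ and the charge densities vanish. In \eqref{eq:einstein}, the part $a-b^2/2s$ of $\fm$ contributes $b^2s^{-4}(\bg_\perp-\bg_\parallel)=8\pi\mathbf T_F$. Hence
\[
\bG-8\pi\mathbf T_F=\frac{\eta a}{s^3}\,(\bg_\perp-2\bg_\parallel).
\]
Put $z=\bg_\perp(n,n)\ge0$, so that $\bg_\parallel(n,n)=-1-z$. Then
\[
\mu_m=\frac{\eta a}{8\pi s^3}(2+3z),\qquad
\mu_m^2-|J_m|^2=\Big(\frac{\eta a}{8\pi s^3}\Big)^2(4+3z),
\]
and therefore
\[
\mu_m-|J_m|\ge\frac{\mu_m^2-|J_m|^2}{2\mu_m}\ge\frac{\eta a}{16\pi s^3}.
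\]
This is \eqref{eq:Wlower}. Since $z$ is bounded, \eqref{eq:Wupper} also holds in this region.

Where $\ell/2\le s\le\ell$, the $j$th derivative of $\fm-a\chi(s/\ell)$ is $O(\eta|\log\epsilon|\,a\ell^{-j})$ for $j\le2$. Moreover $\bg-\bg_0$ and $n-\partial_0$ are $O(a/\ell)$, and $\mathbf T_F=O(a^2\ell^{-4})$. Since $a/\ell\le\eta$, formulae \eqref{eq:einstein} and \eqref{eq:dalpha} give \eqref{eq:Wupper}. For $s\ge\ell$ we have $\bW=0$.
\end{proof}

\subsection{A trapped boundary}

\begin{lemma}\label{lem:trapped}
There is a constant $c_0>0$ with the following property for all small $\epsilon$. For each $\bp$ there is a smooth, open, star-shaped domain $\Omega$ with $\{s\le a\}\subset\Omega\subset\{s<2a\}$, such that $\partial\Omega$ has $H+\tr_{\partial\Omega}\tilde k<0$ with respect to any data $(\tilde g,\tilde k)$ satisfying
\[
|\tilde g-\delta-h|+a|\partial(\tilde g-h)|+a|\tilde k-\kappa|\le c_0\quad\text{on }\partial\Omega .
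\]
\end{lemma}

\begin{proof}
Rescale so that $a=1$. Then $\bp$ ranges over a compact set. On $\{1\le s\le2\}$ the model data differ by $O(\eta)$ in $C^1$ from those with $\eta=0$. By compactness, it suffices to find for $\eta=0$ a sphere with negative outward expansion which depends smoothly on $\bp$.

Let $f(s)=1-2/s+b^2/s^2$. Its larger root $s_+$ lies in $[1+\sqrt{1-\theta^2},2]$, and $f<0$ on $[1,s_+)$. Let $\sigma(v)$ solve
\[
\sigma'=\tfrac12f(\sigma),\qquad\sigma(0)=s_+-\sigma_0 .
\]
Since $s_+$ is an equilibrium, we can fix $\sigma_0=\sigma_0(\theta)>0$ so that $1<\sigma<s_+$ on $[0,4]$. Then $\sigma'<0$ on this interval.

The hypersurface $\{s=\sigma(v)\}$ has induced metric $\sigma(v)^2g_{S^2}$, so it is null. It is generated by the future-directed vector
\[
\nabla\big(s-\sigma(v)\big)=\partial_v+\sigma'\partial_s ,
\]
along which every cross-section has expansion $2\sigma'/\sigma<0$.

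On each ray from the origin in $\{y^0=0\}$, the ratio $v/s$ is a constant in $(0,2)$. Hence $s-\sigma(v)$ is negative at $s=1$, positive at $s=2$, and has positive radial derivative in between. Its zero set in this shell is a smooth star-shaped sphere $\partial\Omega$. The generator above projects to the gradient of $s-\sigma(v)$ within the slice, which points outward. It is thus a positive multiple of $n+\nu$, and $H+\tr_{\partial\Omega}\kappa<0$.
\end{proof}

\section{Exchanging matter for black holes}\label{sec:exchange}

\begin{theorem}\label{thm:exchange}
Let $(M,g,k;E,B)$ be an initial data set, and let $U$ be a connected open set with compact closure in the interior of $M$. Suppose $\Lambda_g(\bt)>0$ on $\overline U$, and let $\psi\in C_c^\infty(U)$ satisfy $0\le\psi\le1$ and $\psi\not\equiv0$. Then there is a finite, nonempty family of smooth open balls $\Omega_i$ with disjoint closures in $U$, and there are data $(g',k';E',B')$ on $M'=M\setminus\bigcup\Omega_i$, such that:
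\begin{enumerate}[(a)]
\item $g'\ge g$, and the data are unchanged outside a compact subset of $U$;
\item $\rho'\,dV_{g'}=(1-\psi)\rho\,dV_g$;
\item $H+\tr_{\partial\Omega_i}k'<0$ on each $\partial\Omega_i$;
\item $\Lambda_{g'}(\bt')>0$ on $U\cap M'$.
\end{enumerate}
\end{theorem}

The proof occupies this section. We keep the scales $\ell$ and $\eta$ of \eqref{eq:scales}. Constants may depend on the data, $U$ and $\psi$, but not on $\epsilon$, which is taken sufficiently small.

\subsection{The construction}
An oriented $3$-manifold is parallelizable, so we may fix a positive $g$-orthonormal frame and regard $\bt$ as a map to $\R^6$. For nearby points $x,z$, let $y_z(x)\in\R^3$ be the components of $\exp_z^{-1}x$ in this frame. Put
\[
\mathbf 1=(1,0,\dots,0),\qquad c=\tfrac12\min_{\overline U}\Lambda_g(\bt),\qquad\bd=\psi\,(\bt-c\mathbf 1).
\]
The vector $\bd$ is the matter to be removed. It takes values in $\mathcal C$ for some $\theta<1$. Since $\bt-\bd=(1-\psi)\bt+\psi c\mathbf 1$, property I) gives
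\begin{equation}\label{eq:margin}
\Lambda_g(\bt-\bd)\ge c\quad\text{on }\overline U .
\end{equation}

Choose a maximal $\epsilon$-separated set $\{x_i\}\subset M$, and partition $M$ into measurable cells $V_i$ by assigning each point to a nearest $x_i$. Near $\overline U$, the cells have diameter at most $2\epsilon$ and volume comparable to $\epsilon^3$. Call $x_i$ a \emph{center} if $V_i$ meets $\supp\psi$. Set
\[
\bp_i=\epsilon^4\mathbf 1+\int_{V_i}\bd\,dV_g
\]
if $x_i$ is a center, and $\bp_i=0$ otherwise. For centers, $\bp_i$ lies in $\mathcal C$ and satisfies \eqref{eq:scales}.

Using the coordinates $y_{x_i}$, we place the model with parameter $\bp_i$ at the center $x_i$. We write $a_i,h_i,\kappa_i,\alpha_i,\beta_i,\bW_i,\Omega_i$ for the corresponding objects. The balls $\Omega_i$ have diameter $O(\epsilon^3)$, so their closures are disjoint. The tensors are smooth on $M'$ and vanish outside $B(x_i,\ell)$. In particular, they are supported in a fixed compact neighborhood $K\subset U$ of $\supp\psi$. Define $\bS_i(x)=\ell^{-3}\bS(\bp_i,y_{x_i}(x)/\ell)$ on $B(x_i,\ell)$, and extend it by zero.

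\begin{lemma}\label{lem:riemann}
Uniformly on $\overline U$, we have $\sum_i|\bS_i|\le C$ and $\sum_i\bS_i=-\bd+O(\ell)$.
\end{lemma}

\begin{proof}
Fix $x$, and consider the indices $i$ with $\operatorname{dist}(x,x_i)\le2\ell$. Their cells cover $B(x,\ell)$ and have total volume $O(\ell^3)$. This gives the first bound. For such $i$ and $z\in V_i$,
\[
\frac{\bp_i}{|V_i|}=\bd(x)+O(\ell),\qquad
y_{x_i}(x)=y_z(x)+O(\epsilon)=-y_x(z)+O(\ell^2).
\]
The first relation also holds when $x_i$ is not a center, since then $\bd=0$ on $V_i$. As $\bS$ is homogeneous and locally Lipschitz,
\[
\bS_i(x)=\ell^{-3}\int_{V_i}\Big[\bS\big(\bd(x),-y_x(z)/\ell\big)+O(\ell)\Big]dV_g(z).
\]
Sum over $i$, substitute $y=-y_x(z)/\ell$, and apply \eqref{eq:intS}.
\end{proof}

By \eqref{eq:dalpha}, each $d\alpha_i$ extends smoothly by zero across $\Omega_i$. Define a smooth function $f_E$ on $M$, supported in $K$, by
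\[
f_E\,dV_g=4\pi\psi\rho_E\,dV_g+\sum_id\alpha_i .
\]
Since $dy_{x_i}=(1+O(\ell))\,dV_g$ on $B(x_i,\ell)$, Lemma~\ref{lem:riemann} gives $f_E=O(\ell)$. By \eqref{eq:intS} and the definition of $\bp_i$, the integral of $f_E$ is exactly zero. Lemma~\ref{lem:div} now provides a vector field $Z_E=O(\ell)$, compactly supported in $U$, with $\dv_gZ_E=f_E$. Define $Z_B$ in the same way, and set on $M'$
\begin{align*}
g'&=g+\sum_ih_i, & \alpha'&=\alpha+\sum_i\alpha_i-\iota_{Z_E}dV_g,\\
k'&=k+\sum_i\kappa_i, & \beta'&=\beta+\sum_i\beta_i-\iota_{Z_B}dV_g .
\end{align*}
Here $\alpha,\beta$ are the flux forms of the given data, and $E',B'$ are the fields whose flux forms with respect to $g'$ are $\alpha',\beta'$. Property (a) holds because $h_i\ge0$. Property (b) holds because $d\alpha'=4\pi(1-\psi)\rho_E\,dV_g$, and likewise for $\beta'$.

\subsection{Trapping and the energy condition}
At a point of $U$ whose distance from every center exceeds $\ell$, only $Z_E$ and $Z_B$ contribute. There $\bt'=\bt+O(\ell)$, and (d) holds.

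Let $x\in M'$ be a point within distance $\ell$ of some center. Let $x_j$ be a nearest center, and put
\[
d_i=\operatorname{dist}(x,x_i),\qquad w=a_jd_j^{-3}.
\]
Write $\sum'$ for the sum over centers $x_i\ne x_j$ with $d_i\le\ell$. These satisfy $d_i\ge\epsilon/2$. For $\epsilon/2\le t\le\ell$, at most $C(t/\epsilon)^3$ of them have $d_i\le t$. Since $a_i\le C\epsilon^3$, summation over dyadic shells gives
\begin{equation}\label{eq:sums}
{\sum}'a_id_i^{-1}\le C\ell^2,\qquad{\sum}'a_id_i^{-2}\le C\ell,\qquad{\sum}'a_id_i^{-3}\le C|\log\epsilon| .
\end{equation}

We compute at $x$ in the coordinates $y_{x_j}$. Let $\Xi=(\partial g,k,\alpha,\beta)$, and define $\Xi'$ and $\Xi_i=(\partial h_i,\kappa_i,\alpha_i,\beta_i)$ similarly. The coordinate changes are uniformly smooth, so \eqref{eq:modelbounds} holds for the $i$th model with $|y|$ replaced by $d_i$. Using $C^{-1}a_j\le d_j\le\ell$, we obtain
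\begin{equation}\label{eq:near}
|h_j|\le C\min(1,\ell^2w),\qquad|\Xi_j|\le C\ell w,\qquad|\Xi_j|^2+|\partial\Xi_j|\le Cw .
\end{equation}
From \eqref{eq:sums} and $g=\delta+O(\ell)$ we obtain
\begin{equation}\label{eq:far}
g'=\delta+h_j+O(\ell),\qquad\Xi'=\Xi+\Xi_j+O(\ell),\qquad{\sum}'|\partial\Xi_i|\le C|\log\epsilon| .
\end{equation}
On $\partial\Omega_j$ the nearest center is $x_j$. Since $\Xi$ is bounded and $a_j\to0$, property (c) follows from \eqref{eq:far} and Lemma~\ref{lem:trapped}.

\begin{lemma}\label{lem:super}
Let $\bt_i$ be the matter vector of the $i$th model. Then at $x$,
\[
\bt'=\bt+\bt_j+{\sum}'\bt_i+O\big(\ell w+\ell|\log\epsilon|\big).
\]
\end{lemma}

\begin{proof}
All metrics that occur lie in a fixed compact set of positive definite matrices, on which the maps $\mathcal A$ and $\mathcal Q$ of \eqref{eq:structure} are bounded and Lipschitz. Write $\approx$ for equality up to the stated error.

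For $i\ne j$, the $i$th model is a perturbation of the flat metric $\delta_i$ of the coordinates $y_{x_i}$. In our coordinates, $\delta_i=\delta+O(\ell)$ and its derivatives are bounded. The matter vector of $\delta_i$ is zero. Subtracting it from $\bt_i$ and using \eqref{eq:structure}, we find
\[
|\bt_i-\mathcal A(\delta)\partial\Xi_i|
\le C\Big((\ell+|h_i|)|\partial\Xi_i|+|h_i|+|\Xi_i|+|\Xi_i|^2\Big)\le C\ell\,a_id_i^{-3}.
\]
The last step uses $d_i\le\ell$ and $a_i/d_i\le C\epsilon^2$. By \eqref{eq:sums}, it follows that $\sum'\bt_i\approx\sum'\mathcal A(\delta)\partial\Xi_i$.

Now expand $\bt'$ by \eqref{eq:structure}. By IV), the derivatives of $Z_E$ and $Z_B$ contribute $O(\ell)$. By \eqref{eq:near} and \eqref{eq:far}, the matrix $g'$ differs from $\delta+h_j$ by $O(\ell)$, and from both $g$ and $\delta$ by $O(\ell+\ell^2w)$. Since $\ell|\log\epsilon|\le1$, this gives
\[
\mathcal A(g')\partial\Xi'\approx\mathcal A(g)\partial\Xi+\mathcal A(\delta+h_j)\partial\Xi_j+{\sum}'\mathcal A(\delta)\partial\Xi_i .
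\]
In the quadratic part, the cross terms involving $\Xi_j$ are $O(|\Xi_j|)=O(\ell w)$. Using $|\Xi_j|^2\le Cw$, we get
\[
\mathcal Q(g')(\Xi',\Xi')\approx\mathcal Q(g)(\Xi,\Xi)+\mathcal Q(\delta+h_j)(\Xi_j,\Xi_j).
\]
Adding the last two displays proves the lemma.
\end{proof}

We can now prove (d). On $B(x_i,\ell)$, the coordinate frame of $y_{x_i}$ differs from the fixed frame by $O(\ell)$. By \eqref{eq:Wupper} and \eqref{eq:sums}, we have $\sum'|\bW_i|\le C\eta|\log\epsilon|^2$. Proposition~\ref{prop:model} and Lemmas~\ref{lem:riemann} and~\ref{lem:super} therefore give
\[
\bt'=(\bt-\bd)+\bW_j+O(\ell w)+o(1),
\]
where $o(1)$ tends to zero with $\epsilon$, uniformly in $x$.

Suppose that $x$ lies in the region $s\le\ell/2$ of the $j$th model. Then \eqref{eq:Wupper}, \eqref{eq:Wlower} and \eqref{eq:far} give $\Lambda_{g'}(\bW_j)\ge(C^{-1}\eta-C\ell)w$. Otherwise $w\le C\epsilon^3\ell^{-3}$, so both $w$ and $\bW_j$ are $o(1)$. In either case, I), II) and \eqref{eq:margin} yield
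\[
\Lambda_{g'}(\bt')\ge c+(C^{-1}\eta-C\ell)\,w-o(1).
\]
Since $\ell=\eta^2$, the right-hand side is positive for small $\epsilon$. This proves Theorem~\ref{thm:exchange}. \qed

\section{Proof of the inequality with charged matter}\label{sec:proof}

\subsection*{Reduction to compactly supported charge.}
To apply Theorem~\ref{thm:exchange}, we cut off the charge and make \eqref{eq:GH} strict. Using a conformal change for the latter purpose is a familiar device; compare \cite[\S3]{Ope26c}.

\begin{proposition}\label{prop:reduction}
Let the data be as in Theorem~\ref{thm:main}. Then $M$ carries initial data $(\tilde g,\tilde k;\tilde E,\tilde B)$ with weakly trapped boundary such that:
\begin{enumerate}[(a)]
\item $\tilde g\ge g$, and $\Lambda_{\tilde g}(\tilde\bt)>0$ everywhere;
\item $\tilde\rho$ has compact support in the interior of $M$, and $\tilde E,\tilde B=O_1(r^{-2})$;
\item $\tilde P=P$, and $(\tilde\E,\tilde q_E,\tilde q_B)$ is as close as we wish to $(\E,q_E,q_B)$.
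\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\gamma\in(\frac12,\tau)$ and put $f=r^{-2-2\gamma}$, which is integrable. Below, $o(1)$ refers to the limit $L\to\infty$ and is uniform on $M$.

\emph{Step 1: the end.} For large $L$, let
\[
\chi_L=\chi(r/L),\qquad q_E^L=\frac1{4\pi}\int_\Sigma\langle E,\nu\rangle+\int_M\chi_L\rho_E .
\]
In the coordinates of the end, the function
\[
\partial_i\chi_L\,\big(\sqrt{\det g}\,E^i-q_E^L\,x^i/r^3\big)
\]
has Euclidean integral zero, by the divergence theorem. Applying Lemma~\ref{lem:div} on a fixed annulus and rescaling, we write it as $\partial_iZ^i$ with $Z$ supported in $\{L/4<r<2L\}$. On this annulus, the $L^2$ and $L^\infty$ norms of $Z$ are at most a fixed multiple of the corresponding norms of $|E|+r^{-2}$. The field
\[
E_L=\chi_LE+(\det g)^{-1/2}\big((1-\chi_L)\,q_E^L\,x/r^3-Z\big)
\]
is $O_1(r^{-2})$. It has charge density $\chi_L\rho_E$ and total charge $q_E^L$, which tends to $q_E$. Define $B_L$ in the same way.

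Let $\bt_L$ be the matter vector of $(g,k;E_L,B_L)$. It equals $\bt$ for $r\le L/4$, and in general
\[
\bt_L=(\mu_m,J_m,\chi_L\rho)+\be(E,B)-\be(E_L,B_L).
\]
Let $f_L$ be the product of $|E_L|^2+|B_L|^2$ with a cutoff function which equals one on $\{L/4\le r\le2L\}$ and is supported in $\{L/8<r<4L\}$. By \eqref{eq:fields},
\[
\int_Mf_L\to0,\qquad\sup_Mr^{2+\gamma}f_L\le CL^{\gamma-\tau}\to0 .
\]
For $r\ge2L$ we have $|E_L|^2+|B_L|^2\le Cr^{-4}=o(1)f$. Hence I)--III) give
\begin{equation}\label{eq:defect}
4\pi\Lambda_g(\bt_L)\ge-f_L-o(1)f .
\end{equation}

\emph{Step 2: a conformal change.} Choose $N>0$ with $|k|^2\le2Nf$. Put $v_0=\mathcal Gf$ and $u_0=1-e^{-Nv_0}$. Since $v_0$ is bounded, there is a constant $c_1>0$ such that
\[
-\Delta u_0-|k||\nabla u_0|=Ne^{-Nv_0}\big(f+N|\nabla v_0|^2-|k||\nabla v_0|\big)\ge c_1f .
\]
Fix $t\in(0,\frac12)$ and let $u=1+tu_0+\mathcal Gf_L$. By \eqref{eq:neumann}, for large $L$ we have $1\le u\le2$ and
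\begin{equation}\label{eq:gain}
-\Delta u-|k||\nabla u|\ge f_L+\big(tc_1-o(1)\big)f>0 .
\end{equation}
Set $(\tilde g,\tilde k;\tilde E,\tilde B)=(u^4g,u^2k;u^{-6}E_L,u^{-6}B_L)$. In corresponding orthonormal frames, the conformal transformation laws read
\[
u^4\tilde\bt=\bt_L^u+(1-u^{-4})\,\be(E_L,B_L)+\frac1{2\pi u}\big(-\Delta u,\ k(\nabla u,\cdot),\ 0,\ 0\big),
\]
where $\bt_L^u$ is $\bt_L$ with its last two entries multiplied by $u^{-2}$. By I)--III), \eqref{eq:defect} and \eqref{eq:gain},
\[
4\pi u^4\Lambda_{\tilde g}(\tilde\bt)\ge\big(tc_1-o(1)\big)f>0 .
\]

Since $\partial_\nu u=0$, both null expansions of $\Sigma$ are multiplied by $u^{-2}$. We have $u-1=O_2(r^{-\gamma})$, and $\Delta u$ and $|k||\nabla u|$ are integrable, so \eqref{eq:AF} holds with $\gamma$ in place of $\tau$. The flux forms are unchanged. Since $\gamma>\frac12$, we also have $\tilde P=P$ and
\[
\tilde\E=\E-\frac1{2\pi}\int_M\Delta u=\E+O(t)+o(1).
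\]
Choosing first $t$ small and then $L$ large gives (c).

\emph{Step 3: the boundary.} In a collar of $\Sigma$, write $dV_{\tilde g}=\vartheta\,dz\,dA_\Sigma$, where $z$ is the distance to $\Sigma$. For small $z_0>0$, add to $\tilde E$ the field
\[
\Big(\frac{4\pi}{\vartheta}\int_z^{z_0}\chi(z'/z_0)\,\tilde\rho_E\,\vartheta\,dz'\Big)\partial_z ,
\]
which is $O(z_0)$ and is supported in $\{z\le z_0\}$. Modify $\tilde B$ in the same way. This multiplies $\tilde\rho$ by $1-\chi(z/z_0)$ and changes $\tilde\mu_m,\tilde J_m$ by $O(z_0)$ in the collar. For small $z_0$, (a) and (c) persist and (b) holds.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}.}
Take data as in Proposition~\ref{prop:reduction}. Apply Theorem~\ref{thm:exchange} to them, with $U$ and $\psi$ chosen so that $\psi=1$ on $\supp\tilde\rho$. The resulting data on $M'$ have weakly trapped boundary, $\rho'\equiv0$ and $\mu_m'\ge|J_m'|_{g'}$. Their energy, momentum and total charge are $\tilde\E$, $P$ and $\tilde q$.

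Every enclosing surface in $M'$ is an enclosing surface in $M$, and $g'\ge\tilde g\ge g$. The enclosing area $A'$ of $M'$ is therefore at least $A$. Theorem~\ref{thm:sourcefree}(i) gives
\[
\tilde\E\ge\sqrt{|P|^2+\tilde q^2},\qquad r_A\le r_{A'}\le\tilde m+\sqrt{\tilde m^2-\tilde q^2}.
\]
Letting $(\tilde\E,\tilde q)\to(\E,q)$ proves both inequalities. The last assertion of the theorem follows from the examples at the end of this section. \qed

\subsection*{Proof of Theorem~\ref{thm:equality}.}
Suppose that \eqref{eq:GH} is strict somewhere. Then it is strict on the closure of a small interior ball $U$. Apply Theorem~\ref{thm:exchange} to the original data in $U$. The new data satisfy the hypotheses of Theorem~\ref{thm:main}, with the same $m$ and $q$.

Since $g'\ge g$, their enclosing area $A'$ is at least the least $g$-perimeter of a bounded set containing $M_0\cup\bigcup\Omega_i$. That perimeter is attained, so it exceeds $A$ because $\Sigma$ is strictly outer minimizing. Thus $r_{A'}>m+\sqrt{m^2-q^2}$, contradicting Theorem~\ref{thm:main}.

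Hence equality holds in \eqref{eq:GH} everywhere. Under the additional assumptions, $\rho\equiv0$ and Theorem~\ref{thm:sourcefree}(ii) applies. \qed

\subsection*{Proof of Theorem~\ref{thm:riem}.}
A constant rotation of the pair $(E,B)$ preserves $\mu_m$, $|\rho|$ and $q$, so we may assume $q_E=q$. By continuity we may also assume $0<\lambda<1$.

Let $\hat M$ be the double of $M$ along $\Sigma$, with reflection $\iota$. Extend $E$ to the second half as $-\iota_*E$. Its normal component is then continuous across $\Sigma$, so its distributional divergence is $4\pi\hat\rho$, where $\hat\rho$ is the odd extension of $\rho_E$. We have $E\in L^2$ and $\hat\rho\in L^1$.

Every closed surface $\Gamma$ separating the two ends has area at least $A$. To see this, let $Y$ be the side of $\Gamma$ containing the second end. Consider the bounded set
\[
M_0\cup\{x\in M:\ x\in Y\text{ or }\iota(x)\notin Y\}.
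\]
It contains a neighborhood of each point of $\Sigma\setminus\Gamma$. Its boundary therefore lies in the image of $\Gamma$ under the folding map $\hat M\to M$, and its perimeter is at most $|\Gamma|$.

Since $\Sigma$ is minimal, the doubled metric can be smoothed \cite[\S6]{Bra01}, \cite{Mia02}. This gives smooth asymptotically flat metrics $g_j$ on $\hat M$, with scalar curvatures $R_j\ge0$ and masses $m_j\to m$, which converge to the doubled metric uniformly, and locally in $C^2$ away from $\Sigma$. Let $A_j$ be the infimum of the $g_j$-areas of separating surfaces, so that $\liminf A_j\ge A$. Let $E_j$ be the field whose flux form with respect to $g_j$ is that of $E$, and let $\rho_j$ be its charge density. We now fix $j$ and compute in $g_j$.

Put $c=\sqrt{1-\lambda^2}$ and fix $c'\in(0,c)$. Choose a smooth nondecreasing function $G$ with $G(u)=0$ for $u\le c'$, $G(u)=u$ for $u\ge c$, and $G(u)\le u$ for $u\ge0$. Let $V=\zeta R_j$, where $\zeta\in C_c^\infty(\hat M)$ and $0\le\zeta\le1$. We solve
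\begin{equation}\label{eq:obstacle}
8\Delta u=V\,G(u),\qquad u\to1\text{ in the first end},\qquad u\to c'\text{ in the second}.
\end{equation}
The harmonic function with these limits is a supersolution. Subtracting from it the decaying solution of $-8\Delta v=V$ gives a subsolution. Hence there is a smooth solution $u\le1$. It is harmonic where $u<c'$, so $u\ge c'$ by the maximum principle.

The metric $u^4g_j$ has scalar curvature $u^{-5}(R_ju-VG(u))\ge0$. Its mass in the first end is $m_j-\Phi/2\pi$, where $\Phi$ is the flux of $\nabla u$ at infinity in that end. By the Riemannian Penrose inequality (\cite{Bra01}; see also \cite[Ch.~4]{Lee19}), this mass is at least $\sqrt{|\Gamma|/16\pi}$, where $\Gamma$ is the outermost minimal surface of $u^4g_j$ and the area is measured in that metric. Since $\Gamma$ separates the ends and $u\ge c'$,
\begin{equation}\label{eq:bray}
m_j-\frac{\Phi}{2\pi}\ge c'^2\sqrt{\frac{A_j}{16\pi}} .
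\end{equation}

It remains to bound $\Phi$ from below. Let $\phi=\sqrt{(u^2-c^2)^+}$. This function vanishes far out in the second end and tends to $\lambda$ in the first. Since $u\le1$, it satisfies $\phi\le\lambda u$. Testing \eqref{eq:obstacle} with $(\phi-t)^+$ and letting $t\downarrow0$, we obtain
\begin{align*}
8\lambda\Phi&=\int_{\{u>c\}}\Big(\frac{8u}{\phi}|\nabla u|^2+Vu\phi\Big)\\
&\ge\int_{\hat M}\Big(4\langle\nabla\phi^2,E_j\rangle+\big(V-2|E_j|^2\big)u\phi\Big)\\
&=16\pi\lambda^2q+\int_{\hat M}\Big(\big(V-2|E_j|^2\big)u\phi-16\pi\phi^2\rho_j\Big)\\
&\ge16\pi\lambda^2q-\lambda\int_{\hat M}\big(2|E_j|^2+16\pi\lambda\rho_j^+-V\big)^+ .
\end{align*}
The second line uses $\frac{2u}{\phi}|2\nabla u-\phi E_j|^2\ge0$. The third is an integration by parts, which is justified because $\phi^2-\lambda^2=O(r^{-1})$ in the first end and $E_j\in L^2$. The fourth uses $\phi\le\lambda u$ and $u\phi\le\lambda$.

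Insert this bound into \eqref{eq:bray}. Then let $c'\uparrow c$, $\zeta\uparrow1$ and $j\to\infty$, in this order. Dominated convergence gives
\[
m\ge\lambda q+\frac{1-\lambda^2}{2}\,r_A-\frac1{16\pi}\int_{\hat M}\big(2|E|^2+16\pi\lambda\hat\rho^+-R\big)^+ .
\]
Finally, $R-2|E|^2\ge16\pi\mu_m\ge0$ and $\hat\rho$ is odd. The last integral is therefore at most $16\pi\int_M(\lambda|\rho|-\mu_m)^+$. This proves \eqref{eq:riem}. The value of the infimum follows from \eqref{eq:riem} and the examples below. \qed

\subsection*{Sharpness.}
We surround a Reissner--Nordstr\"om black hole by a distant charged shell; compare the counterexamples in \cite{KWY15,McC20}. Fix $0\le\lambda<1$, $r_0>0$ and $q\ge\lambda r_0$. For large $L$, define functions on $[r_0,\infty)$ by
\[
Q=q-(q-\lambda r_0)\chi(r/L),\qquad
\mathcal M'=\Big(\lambda+\frac Qr\Big)Q',\qquad
\mathcal M(r_0)=\frac{1+\lambda^2}{2}\,r_0 ,
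\]
and put $f=1-2\mathcal M/r+Q^2/r^2$. Then $f=(1-r_0/r)(1-\lambda^2r_0/r)$ for $r\le L/2$, and $0<f\le1$ for all $r>r_0$. Consider the data
\[
g=f^{-1}dr^2+r^2g_{S^2},\qquad E=Qr^{-2}\sqrt f\,\partial_r,\qquad k=0,\qquad B=0 .
\]
With arclength as the radial coordinate, they are smooth up to the minimal boundary $\{r=r_0\}$. Radial projection onto the boundary does not increase area, so $r_A=r_0$. From $R=2r^{-2}\big(1-(rf)'\big)$ we find
\[
4\pi r^2\mu_m=\lambda Q',\qquad4\pi r^2\rho_E=\sqrt f\,Q' ,
\]
and hence $\mu_m\ge\lambda|\rho|$. The total charge is $q$, and the mass is
\[
m=\lambda q+\frac{1-\lambda^2}{2}\,r_0+O(L^{-1})
=\frac12\Big(r_0+\frac{q^2}{r_0}\Big)-\frac{(q-\lambda r_0)^2}{2r_0}+O(L^{-1}).
\]
The first expression identifies the infimum in Theorem~\ref{thm:riem}. The second shows that, for $\lambda r_0<q<r_0$ and large $L$, inequality \eqref{eq:poly} fails although $A>4\pi q^2$. This is the last assertion of Theorem~\ref{thm:main}.

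\end{document}
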